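\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Irreducible fibers are reduced]{Irreducible fibers of Lagrangian fibrations are reduced}
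\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagrangian fibrations of compact hyper-K\"ahler manifolds are known to have no multiple fibers in codimension one. We extend this theorem to fibers of arbitrary codimension: every irreducible fiber is reduced, and a non-reduced fiber always has two components along which the fibration has different ranks.

We also prove that, after a degenerate twistor deformation, the fibration has a section over every line in the base. This fails for conics, even locally. In codimension two, no fiber is a proper multiple of a reduced cycle, and every fiber has a component of multiplicity at most $6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each fiber of an elliptic K3 surface has a reduced component. The aim of this paper is to see how much of this fact survives for \emph{all} fibers of a Lagrangian fibration $f\colon X\to\PP^n$ of a compact hyper-K\"ahler manifold.

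A fiber is \emph{multiple} if the multiplicities of its components have a common factor. Kim--Oguiso--Shinder \cite{KOS} and Kamenova--Verbitsky \cite{KV26} proved that the fiber over a general point of a divisor is never multiple; see also \cite{Kim26a}. According to the recent preprint \cite{OAI} (see also \cite{Kim26b}), taking the base to be $\PP^n$ is no restriction. These results say nothing about the fibers over subsets of codimension at least two, and the statement does not extend to them verbatim. Hellmann \cite{Hel} found a fiber in codimension three with two components, of multiplicities $2$ and $8$.

Our first main result is an extension which holds in every codimension. The \emph{corank} of a component $Z$ of a fiber is $n-\operatorname{rk}df_x$, where $x\in Z$ is general. It is zero exactly when $Z$ has multiplicity one.

\begin{theorem}[see Theorem \ref{thm:corank}]\label{thm:A}
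Let $f\colon X\to\PP^n$ be a Lagrangian fibration of a hyper-K\"ahler manifold. Then every non-reduced fiber of $f$ has two components of different coranks. In particular, every irreducible fiber of $f$ is reduced.
\end{theorem}

Over a general point of a divisor all coranks are $0$ or $1$, so for these fibers Theorem \ref{thm:A} is precisely the theorem of \cite{KOS,KV26}, which we use in the proof. Hellmann's example shows that the number two cannot be increased. The theorem is global in nature, since irreducible multiple fibers do occur over polydiscs \cite{HO}.

\begin{corollary}\label{cor:A}
Let $\Gamma\subset\PP^n$ be an irreducible subvariety of any dimension. If the scheme $f^{-1}(\Gamma)$ is irreducible, then it is reduced. A fiber of $f$ whose reduction is smooth is itself smooth.
\end{corollary}

The absence of multiple fibers in codimension one is equivalent to the existence of local sections over a general line. Our second main result removes the word ``general'', and makes the sections global.

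\begin{theorem}[see Theorem \ref{thm:lines}]\label{thm:B}
There is a projective degenerate twistor deformation $f_t\colon X_t\to\PP^n$ of $f$ which has a section over every line in $\PP^n$. Consequently, the restriction of $f$ to any line has a local section at every point, and $df\colon TX\to T\PP^n$ is surjective.
\end{theorem}

So every $1$-jet of a curve in $\PP^n$ lifts to $X$. This is optimal: in Example \ref{ex:conic} the $2$-jet of a smooth conic does not lift. The idea of producing a section over a line by a degenerate twistor deformation is due to Bogomolov--Kamenova--Verbitsky \cite{BKV}. They assume that the class of a fiber is primitive in the homology of $X$, which excludes multiple fibers of all codimensions, and they obtain a meromorphic section over $\PP^n$. The new point here is Proposition \ref{prop:degree-one}: primitivity always holds on the preimage of a general line.

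In codimension two we can compare the multiplicities themselves.

\begin{theorem}[see Theorem \ref{thm:codim2}]\label{thm:C}
Outside a closed subset of $\PP^n$ of codimension at least three, every fiber of $f$ has a component of multiplicity $m\le6$ and a component of multiplicity at least $m^2$, where $m$ is the least multiplicity in the fiber. In particular, none of these fibers is a proper multiple of a reduced cycle.
\end{theorem}

The natural expectation is that $m=1$ in Theorem \ref{thm:C}, which would be sharp by Hellmann's example. We do not prove this. The existence of reducible multiple fibers in codimension two remains open.

\medskip

Let us outline the proofs. For Theorem \ref{thm:B} we find a homology class of degree one over a general line, make it a Hodge class by deforming $X$, and convert it into a section. Theorem \ref{thm:B} gives every fiber a component $Z$ such that the images of $df_x$, for $x\in Z$, sweep out a dense subset of the tangent space of the base. If $Z$ is not reduced, we attach to it a weighted blowup of the base. We show that the Lie algebra of the N\'eron model along the exceptional divisor is large; the key input is Koll\'ar's vanishing theorem. The symplectic volume form then vanishes to very low order on the special fiber of this N\'eron model. Since $X$ is smooth, this forces the special fiber to come from the blowup of a second component, of larger corank.

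\medskip

\noindent{\bf Conventions and Notation.}
We work over $\CC$. A hyper-K\"ahler manifold $X$ is compact, K\"ahler and simply-connected, of dimension $2n$, and $H^0(X,\Omega_X^2)$ is spanned by a symplectic form $\sigma$. Throughout, $f\colon X\to B=\PP^n$ is a Lagrangian fibration, $X_b$ is the scheme-theoretic fiber over $b$, and $h=c_1(f^*\cO(1))$. The morphism $f$ is flat and the components of its fibers are Lagrangian \cite{Mat00}. The fibers are local complete intersections, so a fiber is reduced if and only if all its components have corank zero. For a subvariety $\cZ\subset X$, we write $\ord_{\cZ}$ for the order of vanishing at its generic point.

\section{Sections over lines}

We start from the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{\cite{KOS,KV26,KV19}} The fibration $f$ has no multiple fibers in codimension one, and $h$ is primitive in $H^2(X,\Z)$.
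\item \textup{\cite{Ver,SV,AR}} For each $t\in\CC$ there is a hyper-K\"ahler complex structure $X_t$ on the manifold underlying $X$, with symplectic form $\sigma_t$ of class $[\sigma]+th$, for which the same map $f$ is a Lagrangian fibration $f_t\colon X_t\to B$. Analytically locally over $B$, the fibrations $f_t$ and $f$ are isomorphic.
\item \textup{\cite{Mat05}} If $X$ is projective, then $R^if_*\cO_X\simeq\Omega_B^i$ for all $i$.
\end{enumerate}
\end{theorem}

The fibrations $f_t$ are the \emph{degenerate twistor deformations} of $f$.

\begin{lemma}\label{lem:projective}
If $\beta\in H_2(X,\Z)$ satisfies $h\cdot\beta=1$ and $t=-\int_\beta\sigma$, then $\int_\beta\sigma_t=0$ and $X_t$ is projective.
\end{lemma}

\begin{proof}
The first claim is clear. Thus the class $\beta^\vee$ dual to $\beta$ under the Beauville--Bogomolov--Fujiki form $q$ is a rational $(1,1)$-class on $X_t$. As $q(h)=0$ and $q(\beta^\vee,h)=1$, we have $q(\beta^\vee+kh)>0$ for $k\gg0$. Huybrechts's projectivity criterion \cite{Huy} applies.
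\end{proof}

Such classes $\beta$ exist because $h$ is primitive. We need one which is supported over a line. The Lefschetz theorem does not provide it, because the fibers of $f$ are too large.

\begin{proposition}\label{prop:degree-one}
Let $\ell\subset B$ be a general line and $Y=f^{-1}(\ell)$. Then there is a class $\beta\in H_2(Y,\Z)$ with $h\cdot\beta=1$.
\end{proposition}

\begin{proof}
The statement is topological, so by Lemma \ref{lem:projective} we may assume that $X$ is projective. Let $H$ be a general hyperplane. Put $\Aff^n=B\setminus H$, $\ell^\circ=\ell\setminus H$, $X^\circ=f^{-1}(\Aff^n)$ and $Y^\circ=f^{-1}(\ell^\circ)$. We have Gysin sequences with integral coefficients
\[
H_2(X)\xrightarrow{h}\Z\to H_1(X^\circ)\to H_1(X)=0,
\qquad
H_2(Y)\xrightarrow{h}\Z\to H_1(Y^\circ).
\]
The first gives $H_1(X^\circ)=0$, since $h$ is primitive. By the second, it suffices to prove that $H^1(Y^\circ,\Z/p)=0$ for every prime $p$. The topology of $Y^\circ$ is the same for all general lines, so we may fix $p$ before choosing $\ell$.

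Let $\cF=R^1f_*\Z/p$ on $\Aff^n$. Choose a hypersurface $\Delta\subset\Aff^n$ outside which $f$ is smooth, and let $j$ be the inclusion of its complement. We claim that $\cF\to j_*j^*\cF$ is injective at a general point $b$ of each component of $\Delta$. Take a small general disc $D$ through $b$, so that $f^{-1}(D)$ is smooth and $\cF_b=H^1(f^{-1}(D),\Z/p)$. Suppose that a class in this group vanishes on a smooth fiber. Over $D\setminus\{b\}$ it is then pulled back from some $c\in H^1(D\setminus\{b\},\Z/p)=\Z/p$. Evaluating it on a meridian of a component of $X_b$ of multiplicity $m_i$ gives $m_ic=0$. The $m_i$ have no common factor, so $c=0$. The class therefore vanishes on $f^{-1}(D\setminus\{b\})$, and hence on $f^{-1}(D)$.

So there is an open set $U\subset\Aff^n$, with complement of codimension at least two, on which we have an exact sequence
\[
0\to\cF\to j_*j^*\cF\to\mathcal Q\to0,
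\]
where $\Delta\cap U$ is smooth and $\mathcal Q$ is a local system on it. We have $H^2(U,\Z/p)=0$. Since $f$ is flat, we also have $H^1(f^{-1}(U),\Z/p)=H^1(X^\circ,\Z/p)=0$. The Leray spectral sequence now gives $H^0(U,\cF)=0$.

The general line $\ell^\circ$ lies in $U$ and meets every component of $\Delta$ transversally. Let $s\in H^0(\ell^\circ,\cF)$. By Zariski's theorem $\pi_1(\ell^\circ\setminus\Delta)\to\pi_1(\Aff^n\setminus\Delta)$ is onto, so $s$ extends to a section of $j_*j^*\cF$ on $U$. Its image in $\mathcal Q$ vanishes at the points of $\ell^\circ\cap\Delta$, hence everywhere. Thus $s$ extends to a section of $\cF$ on $U$, and $s=0$. Finally, $H^1(Y^\circ,\Z/p)$ embeds into $H^0(\ell^\circ,\cF)$ because $\ell^\circ\simeq\Aff^1$.
\end{proof}

The next lemma is a form of the classical method of normal functions.

\begin{lemma}\label{lem:section}
Let $Y$ be a smooth projective variety and $Y\to\ell=\PP^1$ a fibration whose general fiber is an abelian variety of dimension $n$. Suppose that $\beta\in H_2(Y,\Z)$ has degree one over $\ell$ and annihilates $H^{2,0}(Y)$. Then $Y\to\ell$ has a section.
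\end{lemma}

\begin{proof}
We view $\beta$ as an integral Hodge class in $H^{2n}(Y,\Z)$. By hard Lefschetz and the Lefschetz $(1,1)$-theorem, $N\beta=[C]$ for some $N\ge1$ and some algebraic $1$-cycle $C$. Choose a dense affine open set $\ell_0\subset\ell$ over which $Y$ is smooth and $C$ is \'etale. The restriction $Y_0\to\ell_0$ is a torsor under an abelian scheme $A$. Let $\Lambda$ be the local system of first homology groups of the fibers. As $\ell_0$ has the homotopy type of a graph, $Y_0$ has a continuous section $s$, and there is an exact sequence
\[
0\to H^1(\ell_0,\Lambda)\to H^{2n}(Y_0,\Z)\xrightarrow{\deg}\Z .
\]
The exponential sequence of continuous sections gives another one:
\[
C^0(\ell_0,\Lie A)\xrightarrow{\exp}C^0(\ell_0,A)\xrightarrow{\delta}H^1(\ell_0,\Lambda)\to0 .
\]
A combination of multisections of total degree zero has a fiberwise sum in $C^0(\ell_0,A)$, and its cohomology class is $\delta$ of this sum (with the appropriate sign convention; cf.\ \cite[\S8.2]{Voi}).

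Translating $s$, we can therefore arrange that $[s]=\beta|_{Y_0}$. The fiberwise sum of $C-Ns$ is then $\exp(\xi)$ for some $\xi$. After a further translation of $s$ by $\exp(\xi/N)$, this sum is zero. So $s$ takes values in the variety of points $y\in Y_0$ such that $C-Ny$ sums to zero on the fiber through $y$. This variety is finite and \'etale over $\ell_0$. The image of $s$ is one of its connected components, so $s$ is algebraic, and it extends over $\ell$.
\end{proof}

\begin{theorem}\label{thm:lines}
There is $t\in\CC$ such that $X_t$ is projective and $f_t$ has a section over every line in $B$. For every line $\ell$, the map $f^{-1}(\ell)\to\ell$ has a local holomorphic section at every point of $\ell$. The map $df\colon TX\to TB$ is surjective.
\end{theorem}

\begin{proof}
Take $\beta$ from Proposition \ref{prop:degree-one} and put $t=-\int_\beta\sigma$. By Lemma \ref{lem:projective}, $X_t$ is projective. The lines transversal to $f_t$ form a dense Zariski open subset of the Grassmannian, over which the manifolds $Y=f_t^{-1}(\ell)$ form a smooth family. Parallel transport gives, on each such $Y$, a class whose image in $H_2(X,\Z)$ is that of $\beta$.

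We have $\Omega_B^1|_\ell\simeq\cO(-2)\oplus\cO(-1)^{n-1}$. By Theorem \ref{thm:known}(3) and base change,
\[
h^2(Y,\cO_Y)=h^0(\ell,\Omega_B^2|_\ell)+h^1(\ell,\Omega_B^1|_\ell)=1 .
\]
Since $\dim Y>n$, the form $\sigma_t|_Y$ is nonzero, and so it spans $H^{2,0}(Y)$. By Lemma \ref{lem:section}, $Y\to\ell$ has a section.

Fix a polarization of $X_t$. For each $d$, the lines which are pushforwards of effective $1$-cycles of degree at most $d$ on $X_t$ form a closed subvariety of the Grassmannian, by properness of Chow varieties. These countably many subvarieties cover a dense open set, so one of them is the whole Grassmannian. An effective cycle with pushforward $[\ell]$ has a component which maps birationally onto $\ell$, and this component is a section.

The second assertion follows because $f_t$ and $f$ are locally isomorphic over $B$. The third follows by differentiating the local sections.
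\end{proof}

\begin{example}\label{ex:conic}
Let $S$ be a K3 surface with $\Pic(S)=\Z H$ and $H^2=2$, and let $x,y,z$ be a basis of $H^0(S,H)$; these sections have no common zero. Let $X$ be the moduli space of stable sheaves with Mukai vector $(0,3H,1)$. The Fitting support defines a Lagrangian fibration $f\colon X\to|3H|=\PP^{10}$. We claim that the $2$-jet at $s=0$ of the conic
\[
s\mapsto\{x^3+sy^3+s^2z^3=0\}
\]
does not lift to $X$.

A lift would extend to a formal arc, since $X$ is smooth. Over $\CC((s))$ we would get a sheaf $\mathcal E$ with $\chi(\mathcal E)=1$, whose Fitting support $C$ has an equation $x^3+sy^3+s^2z^3+s^3g=0$ with $g\in H^0(S,3H)[[s]]$. Consider a closed point of $C$ of degree $e$, and normalize the valuation so that $v(s)=e$. If $3\nmid e$, the nonzero terms among the first three have distinct valuations modulo $3$. The smallest of these is at most $2e$, whereas $v(s^3g)\ge3e$. This is impossible, so $3\mid e$. Now $[\mathcal E]-[\cO_C]$ is a combination of classes of closed points of $C$. Hence $\chi(\mathcal E)\equiv\chi(\cO_C)=-9\pmod3$, a contradiction.
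\end{example}

\section{N\'eron models along divisors}

The fibers of $f$, with their multiplicities and coranks, are unchanged by a degenerate twistor deformation. We may therefore make the following assumption for the rest of the paper.

\begin{assumption}
The manifold $X$ is projective.
\end{assumption}

For a local function $g$ on $X$, let $\theta_g$ be its Hamiltonian vector field. For a local $1$-form $\xi$ on $B$, let $\theta_\xi$ be the vector field dual to $f^*\xi$ under $\sigma$; it is tangent to the fibers. The generic fiber of $f$ is a torsor under an abelian variety $A$, and $\xi\mapsto\theta_\xi$ identifies $\Omega_B\otimes\CC(B)$ with $\Lie A$. Dually, a vector $v\in T_B$ gives an invariant relative $1$-form $\omega_v$, with $\omega_v(\theta_\xi)=\langle\xi,v\rangle$. In local coordinates $y_1,\dots,y_n$ on $B$ we have
\begin{equation}\label{eq:volume}
\sigma^n=\pm n!\;dy_1\wedge\dots\wedge dy_n\wedge\omega_{\partial/\partial y_1}\wedge\dots\wedge\omega_{\partial/\partial y_n}.
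\end{equation}

\begin{definition}
A \emph{divisor over $B$} is a prime divisor $E$ on a smooth variety $B'$ equipped with a dominant generically finite morphism $\pi\colon B'\to B$. Its \emph{center} is the closure of $\pi(E)$. We write $R=\cO_{B',E}$, with fraction field $K$, and we let $k(E)$ be the order of the Jacobian of $\pi$ along $E$. We denote by
\[
L_E\subset\Omega_B\otimes K
\]
the Lie algebra of the N\'eron model of $A_K$ over $R$, and by $L_E^\vee\subset T_B\otimes K$ the dual lattice. We call $E$ \emph{soluble} if $X_K$ has a point over the fraction field of the strict henselization of $R$.
\end{definition}

All these notions are compatible with \'etale base change. We collect the standard properties of $L_E$; see \cite{BLR} for N\'eron models.

\begin{lemma}\label{lem:neron}
Let $E$ be a divisor over $B$.
\begin{enumerate}
\item Let $W$ be a smooth $R$-scheme with nonempty special fiber, such that $W_K$ is an open subscheme of $X_K$. Then $E$ is soluble, and $\omega_v$ is regular on $W$ for every $v\in L_E^\vee$.
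\item Let $g\colon Y\to B'$ be a projective morphism from a smooth variety, with generic fiber $X_K$. A polarization of $X$ identifies $L_E$ with the stalk of $R^1g_*\cO_Y$ at the generic point of $E$, and $L_E^\vee$ with that of $R^{n-1}g_*\omega_{Y/B'}$.
\item We have $\Omega_B\otimes R\subset L_E$, and dually $L_E^\vee\subset T_B\otimes R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After an \'etale base change $W$ has a section, which identifies $X_K$ with $A_K$. The N\'eron mapping property extends $W_K\to A_K$ to a morphism from $W$ to the N\'eron model, on which $\omega_v$ is regular.

(2) The polarization gives an isogeny $A_K\to\Pic^0(X_K)$. In residue characteristic zero, an isogeny induces an isomorphism of the Lie algebras of N\'eron models. If the local monodromy is unipotent, both $L_E$ and the stalk of $R^1g_*\cO_Y$ are $\operatorname{gr}_F^0$ of Deligne's canonical extension of $R^1g_*\CC$. In general, both are the Galois invariants in the corresponding module after a cyclic base change making the monodromy unipotent. For $L_E$ this is \cite[Theorem 4.2]{Edi}. For $R^1g_*\cO_Y$ it is the description as a lower canonical extension in \cite[Theorem 2.6]{KolII}. The last assertion follows by duality, because the sheaves $R^ig_*\omega_Y$ are torsion-free \cite[Theorem 2.1]{KolI}.

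(3) The identification in (2) sends $\xi$ to the contraction of $\theta_\xi$ with the class of the polarization in $H^1(X,\Omega_X)$. If $\xi$ is regular, this is a regular section of $R^1f_*\cO_X$. Choose $Y$ with a morphism to $X$, and pull this section back.
\end{proof}

Let $\lambda(E)$ be the length of $L_E/(\Omega_B\otimes R)$. The next proposition is our tool for finding components of fibers. It compares orders of the volume form, as is customary in motivic integration, and it depends on the smoothness of $X$.

\begin{proposition}\label{prop:jacobian}
Let $E$ be a soluble divisor over $B$ whose center $\Gamma$ has codimension $c$. Then
\[
k(E)-\lambda(E)\ge c-1 .
\]
If equality holds, then $f^{-1}(\Gamma)$ has an irreducible component $\cZ$ such that $\ord_{\cZ}(f^*y)=\ord_E(\pi^*y)$ for all $y\in\cO_{B,\Gamma}$.
\end{proposition}

\begin{proof}
Replacing $B'$ by an \'etale neighborhood of the generic point of $E$, we may assume that $X_K\simeq A_K$, and that the identity component of the N\'eron model extends to a smooth scheme $\mathcal A\to B'$. Let $D\subset\mathcal A$ be the prime divisor over $E$. We obtain a generically finite rational map $\psi\colon\mathcal A\dashrightarrow X$ over $B$, which is defined at the generic point of $D$. By \eqref{eq:volume},
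\[
\ord_D(\psi^*\sigma^n)=k(E)-\lambda(E).
\]
Since $\sigma^n$ vanishes nowhere on $X$, this is the order of the Jacobian of $\psi$.

Let $\cZ$ be the closure of $\psi(D)$, and let $r$ be its codimension. It lies in $f^{-1}(\Gamma)$, so $r\ge c$ by flatness. Near the generic point of $\cZ$, let $X'$ be the blowup of $X$ along $\cZ$, with exceptional divisor $E'$, and let $\psi'\colon\mathcal A\dashrightarrow X'$ be the lift of $\psi$. Then
\[
k(E)-\lambda(E)=(r-1)\ord_D(\psi'^*E')+\ord_D(\operatorname{Jac}\psi')\ge r-1\ge c-1 .
\]
In the case of equality, $r=c$ and $\psi'$ is \'etale at the generic point of $D$. So $\cZ$ is a component of $f^{-1}(\Gamma)$, and $\ord_D$ restricts to $\ord_{E'}=\ord_{\cZ}$ on $\CC(X)$. It also restricts to $\ord_E$ on $K$, because $\mathcal A$ is smooth over $B'$.
\end{proof}

To get equality we need lower bounds for $\lambda(E)$. The following proposition shows that, along the exceptional divisor of a point blowup, the image of $L_E^\vee$ in the tangent space of $B$ does not move.

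\begin{proposition}\label{prop:generation}
Let $\rho\colon\Aff^n\to B$ be a dominant morphism, let $B'$ be the blowup of $\Aff^n$ at the origin, and let $E$ be the exceptional divisor. Then the $R$-module $L_E^\vee$ is generated by elements of $H^0(\Aff^n,\rho^*T_B)$.
\end{proposition}

\begin{proof}
Take $g\colon Y\to B'$ as in Lemma \ref{lem:neron}(2), and put $\cG=R^{n-1}g_*\omega_{Y/B'}$. By Lemma \ref{lem:neron}, applied to all prime divisors of $B'$, a global section of $\cG$ defines a section of the pullback of $T_B$ with no poles. It therefore comes from $H^0(\Aff^n,\rho^*T_B)$. It remains to show that $\cG$ is globally generated.

We have $B'\subset\Aff^n\times\PP^{n-1}$ and $\omega_{B'}\simeq\cO(1-n)$. Koll\'ar's vanishing theorem \cite[Corollary 10.15]{Kol95} says that the higher direct images of a dualizing sheaf, twisted by a nef and big line bundle, have no higher cohomology. Its relative form over $\Aff^n$, obtained as usual by compactifying and twisting by a large multiple of a hyperplane, gives
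\[
H^i\big(B',R^{n-1}g_*\omega_Y\otimes\cO(a)\big)=0\qquad\text{for } i>0,\ a\ge0 .
\]
The case $a=0$ is included because $B'\to\Aff^n$ is birational. Taking $a=n-1-i$, we get $H^i(B',\cG(-i))=0$ for $0<i<n$. For $i\ge n$ this group vanishes for dimension reasons. Thus $\cG$ is $0$-regular relative to $\Aff^n$, and so it is globally generated.
\end{proof}

\section{Non-reduced fibers in arbitrary codimension}

Call a component $Z$ of $X_b$ \emph{dominant} if $df\colon TX|_Z\to T_bB$ has dense image. By Theorem \ref{thm:lines}, every fiber has a dominant component.

\begin{proposition}\label{prop:main}
Let $Z$ be a dominant component of $X_b$, of corank $j\ge1$. Then $X_b$ has a component of corank greater than $j$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} For general $x\in Z$, let $N_x\subset T_b^*B$ be the kernel of $df_x^*$; it has dimension $j$. Let $V$ be the span of these kernels, and put $d=\dim V$. Since $Z$ is dominant and $j\ge1$, the subspace $N_x$ moves with $x$. Hence $d>j$.

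Choose linear coordinates $w_1,\dots,w_d,y_1,\dots,y_{n-d}$ on an affine chart $\Aff^n\subset B$ centered at $b$, such that the $dw_i$ span $V$. After reordering, write $w=(u,z)$, where $u$ has $d-j$ entries and the differentials of $u$ and $y$ on $X$ are independent at a general point of $Z$. Complete these functions to \'etale coordinates $(q,y,u,p)$ on an affine open set $X^\circ\subset X$ meeting $Z$, in such a way that $Z^\circ=Z\cap X^\circ$ has ideal $I=(y,u,p)$. Here $q$ has $n$ entries and $p$ has $j$ entries. Since $N_x\subset V$, we can write
\begin{equation}\label{eq:normal-form}
z_k=\sum_lG_{kl}u_l+g_k,\qquad G_{kl}\in\cO(X^\circ),\quad g_k\in I^2,\quad 1\le k\le j .
\end{equation}
For $x\in Z^\circ$, the covectors $\xi_k(x)=dz_k-\sum_lG_{kl}(x)\,du_l$ form a basis of $N_x$. Dominance of $Z$ means that the map
\begin{equation}\label{eq:dominant}
Z^\circ\times\Aff^{d-j}\to\Aff^d,\qquad(x,u')\mapsto(u',G(x)u')
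\end{equation}
is dominant.

Define $\rho\colon\Aff^n\to\Aff^n\subset B$ by $\rho(r,y)=(r_1^2,\dots,r_d^2,y)$, and let $E$ be the exceptional divisor of the blowup of the origin in the source. A uniformizer of $R$ is $\tau=r_1$, and
\begin{equation}\label{eq:k}
\ord_E(w_i)=2,\qquad k(E)=n-1+d .
\end{equation}

\emph{Step 2: a smooth model over $R$.} Let $X^+\subset X^\circ\times\Aff^{n+1}$ be given by
\[
y=\tau y',\qquad p=\tau p',\qquad u=\tau^2u' .
\]
It is smooth, with \'etale coordinates $(q,\tau,y',u',p')$. Its open subset $\{\tau\neq0\}$ is $X^\circ\times\mathbb G_m$, and its divisor $\{\tau=0\}$ is $Z^\circ\times\Aff^n$. The functions $z'=z/\tau^2$ are regular on $X^+$ by \eqref{eq:normal-form}, so we have a morphism
\[
f^+=(\tau,y',u',z')\colon X^+\to\Aff^{n+1}.
\]
On $\{\tau=y'=p'=0\}$ we have $z'=G(x)u'$. By \eqref{eq:dominant} and generic smoothness, $f^+$ is smooth at a general point of this locus. It is therefore smooth on a dense open subset of $\{\tau=0\}$. This subset is stable under the scaling with weight $1$ on $y',p'$ and weight $2$ on $u',z'$, so it meets the slice $\{\tau=0,\ u_1'=1\}$ in a dense open set.

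The functions $(\tau,y/\tau,w/\tau^2)$ define a morphism $\Spec R\to\Aff^{n+1}$, which sends the closed point to the generic point of $\{\tau=0,\ u_1'=1\}$. Let $W$ be the base change of the smooth locus of $f^+$ along this morphism. Then $W$ is smooth over $R$, its generic fiber is open in $X_K$, and its special fiber dominates $Z$. In particular, $E$ is soluble.

\emph{Step 3: vector fields.} By \eqref{eq:normal-form}, the vector field
\[
\vartheta_k=\theta_{z_k}-\sum_lG_{kl}\theta_{u_l}=\theta_{g_k}+\sum_lu_l\theta_{G_{kl}}
\]
has two descriptions. The first shows that it is tangent to the fibers of $f$. As $Z$ is Lagrangian, $I$ is closed under the Poisson bracket, so the second shows that
\[
\vartheta_k(q)\in I,\qquad\vartheta_k(p)\in I^2+(u).
\]
On $X^+$ these functions are divisible by $\tau$ and $\tau^2$ respectively. Hence $\tau^{-1}\vartheta_k$ takes regular values on $q$ and $p'$, and it kills $\tau,y',u',z'$. It thus defines a regular relative vector field on $W$. Contracting it with $\omega_v$ and using Lemma \ref{lem:neron}(1), we find
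\begin{equation}\label{eq:pairing}
\Big\langle dz_k-\sum_lG_{kl}\,du_l,\ v\Big\rangle\in\tau\cO_W\qquad\text{for all }v\in L_E^\vee .
\end{equation}

\emph{Step 4: conclusion.} Let $v\in L_E^\vee$ be one of the generators given by Proposition \ref{prop:generation}. Modulo $\tau$, it is equal to its value $v_0\in T_bB$ at the origin. Restricting \eqref{eq:pairing} to the special fiber of $W$, which dominates $Z$, we get $\langle\xi_k(x),v_0\rangle=0$ for all $k$ and general $x\in Z$. So $v_0$ is annihilated by the whole of $V$. It follows that
\[
L_E^\vee\subset V^\perp\otimes R+\tau\,(T_B\otimes R),
\]
and therefore $\lambda(E)\ge d$. By \eqref{eq:k}, $k(E)-\lambda(E)\le n-1$. The center of $E$ is the point $b$, so equality holds in Proposition \ref{prop:jacobian}. We obtain a component $Z'$ of $X_b$ with $\ord_{Z'}(w_i)=2$ for $i=1,\dots,d$. The corank of $Z'$ is at least $d>j$.
\end{proof}

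\begin{theorem}\label{thm:corank}
Every non-reduced fiber of $f$ has two components of different coranks.
\end{theorem}

\begin{proof}
Let $Z$ be a dominant component of a non-reduced fiber. If $Z$ has corank zero, compare it with a non-reduced component. Otherwise apply Proposition \ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
If $f^{-1}(\Gamma)$ is irreducible, then $df$ has constant rank on a dense open subset of it. So all components of the fiber over a general point of $\Gamma$ have the same corank, and this fiber is reduced by Theorem \ref{thm:A}. Since $f^{-1}(\Gamma)$ is flat over $\Gamma$, it is reduced as well. For the second statement, a connected fiber with smooth reduction is irreducible.
\end{proof}

\section{Fibers in codimension two}

The set of points $b$ such that $X_b$ has no reduced component is closed, and it has codimension at least two by Theorem \ref{thm:lines}. Theorem \ref{thm:C} follows by applying the next result to its components of codimension two.

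\begin{theorem}\label{thm:codim2}
Let $\Gamma\subset B$ be an irreducible subvariety of codimension two, and let $b\in\Gamma$ be general. Suppose that $X_b$ has no reduced component, and let $m$ be the multiplicity of a dominant component $Z$. Then $m\le6$, and $X_b$ has a component of multiplicity at least $m^2$.
\end{theorem}

\begin{proof}
Choose \'etale coordinates $(y,u,w)$ on an open set $U\subset B$ containing $b$, where $y$ has $n-2$ entries and $\Gamma\cap U=\{u=w=0\}$. Let $\cZ$ be the component of $f^{-1}(\Gamma)$ containing $Z$; it also has multiplicity $m$. By generic smoothness of $\cZ\to\Gamma$, the image of $df_x$ contains $T_b\Gamma$ for general $x\in Z$. As $Z$ is dominant and not reduced, this image is a hyperplane which moves with $x$. Hence, on an affine open set $X^\circ$ meeting $\cZ$, there are \'etale coordinates $(q,y,u,p)$ such that $\cZ=\{u=p=0\}$ and
\[
w=Gu+\phi\,p^m .
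\]
Here $\phi$ is a unit, and $G|_{\cZ}$ is transcendental over $\CC(\Gamma)$.

For $e\ge1$, let $B_e\subset U\times\Aff^2$ be given by $u=\tau^e$ and $w=a\tau^e$. It has \'etale coordinates $(y,a,\tau)$. The divisor $E_e=\{\tau=0\}$ has center $\Gamma$, and $k(E_e)=2e-1$. Write $R_e$ for its local ring and $L_e$ for $L_{E_e}$.

First take $e=m$. Let $X^+\subset X^\circ\times\Aff^2$ be given by $u=\tau^m$ and $p=\tau p'$. The formula $a=G+\phi\,p'^m$ defines a morphism $X^+\to B_m$, which is smooth along $\{\tau=0,\ p'\ne0\}$. Let $W$ be the base change of its smooth locus to $R_m$. Lemma \ref{lem:neron}(1) applies to $W$, so $E_m$ is soluble. On the special fiber of $W$, the function $G$ is transcendental over $\CC(E_m)=\CC(\Gamma)(a)$. The vector field
\[
\vartheta=\theta_w-G\theta_u=\theta_{\phi p^m}+u\,\theta_G
\]
is tangent to the fibers of $f$, and it satisfies $\vartheta(q)\in(p^{m-1},u)$ and $\vartheta(p)\in(p^m,u)$. So $\tau^{1-m}\vartheta$ is regular on $W$, and
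\[
\langle dw,v\rangle-G\,\langle du,v\rangle\in\tau^{m-1}\cO_W\qquad\text{for all }v\in L_m^\vee .
\]
Since $1$ and $G$ are linearly independent over $\CC(E_m)$, both $\langle du,v\rangle$ and $\langle dw,v\rangle$ lie in $\tau^{m-1}R_m$. In other words,
\begin{equation}\label{eq:two-forms}
\tau^{1-m}du,\ \tau^{1-m}dw\in L_m .
\end{equation}
Thus $\lambda(E_m)\ge2m-2$, and equality holds in Proposition \ref{prop:jacobian}. We get a component of $f^{-1}(\Gamma)$ along which $u$ and $w$ both vanish to order $m$. Its multiplicity is at least $m^2$, and the same is true of its components in $X_b$.

To bound $m$, take a multiple $e$ of $m$ such that $A$ has semiabelian reduction over $R_e$. The lattice $L_e$ is stable under the Galois group $\mu_e$, and it contains $\Omega_B\otimes R_e$. So it has a basis $\tau^{-e\alpha_i}\epsilon_i$, where $\epsilon_1,\dots,\epsilon_n$ is a basis of $\Omega_B\otimes R_1$ and $\alpha_1\ge\dots\ge\alpha_n\ge0$ lie in $\frac1e\Z$. The divisor $E_e$ is soluble, and $L_e\supset L_m\otimes R_e$. By \eqref{eq:two-forms} and Proposition \ref{prop:jacobian},
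\[
\alpha_1\ge\alpha_2\ge1-\frac1m,\qquad\sum_i\alpha_i<2 .
\]
A generator of $\mu_e$ acts on the semiabelian special fiber, with eigenvalues $\exp(-2\pi\sqrt{-1}\,\alpha_i)$ on its Lie algebra. Its action on first homology is defined over $\Z$, so the set of numbers $\exp(\pm2\pi\sqrt{-1}\,\alpha_i)$ is stable under Galois conjugation.

Suppose that $m\ge7$. Then $\frac67\le\alpha_2<1$, $\frac67\le\alpha_1<\frac87$, and $\alpha_i<\frac27$ for $i\ge3$. So every $\alpha_i$ is at distance less than $\frac27$ from an integer, and $\alpha_2$ has exact denominator $N\ge7$. But the interval $[\frac27,\frac12]$ contains a fraction with exact denominator $N$. One can take $\frac12-\frac1{2N}$ if $N$ is odd, $\frac12-\frac1N$ if $4\mid N$, and $\frac12-\frac2N$ otherwise. This contradicts Galois stability.
\end{proof}

\begin{remark}
The numbers $\alpha_i$ are a version of Edixhoven's jumps \cite{Edi}, and the last step is an argument of Reid--Tai type. The proof does not control the multiplicities of the remaining components of $X_b$. This is why it does not decide whether $X_b$ can be multiple.
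\end{remark}

\end{document}
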